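\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\tF}{\tilde{\mathcal F}}
\newcommand{\p}{\mathsf P}
\newcommand{\q}{\mathsf Q}
\newcommand{\E}{\mathbb E}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\title{Strict local martingales and standard systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A strictly positive local martingale defines a new probability measure if the filtration comes from a standard system. We replace this hypothesis by a condition that is necessary and sufficient on an arbitrary filtered probability space. For countably generated filtrations on analytic spaces, the condition says that every analytic family of violations of the atom axiom of a standard system is removed by a null set. On the spaces of continuous and of c\`adl\`ag paths one null set removes them all, and there we also give an explicit criterion for an individual local martingale. Whether one null set always suffices is independent of ZFC.
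\end{abstract}

\section{Introduction}

In this paper we determine the filtered probability spaces on which every strictly positive local martingale $X$ can serve as a density process. If $X$ is strict, the measures $X_t\cdot\p$ lose mass as $t$ grows. One then looks for a probability measure $\q$ that accounts for the loss by letting $X$ explode at a time $\tau^X$:
\begin{equation}\label{fol}
\q(A\cap\{t<\tau^X\})=\E(X_t\ind_A),\qquad t\ge0,\ A\in\F_t .
\end{equation}
The construction goes back to F\"ollmer \cite{Fo} and Meyer \cite{Me}. It was applied to continuous strict local martingales by Delbaen and Schachermayer \cite{DS} and by Pal and Protter \cite{PP}. Kardaras, Kreher and Nikeghbali \cite[Theorem 2.12]{KKN} prove that $\q$ exists whenever the filtration is the right-continuous augmentation of a \emph{standard system}, and they base their analysis of asset price bubbles on this theorem. Here a standard system is a filtration of standard Borel $\sigma$-algebras that satisfies the \emph{atom axiom}: along increasing times, every decreasing sequence of atoms has a nonempty intersection. Carr, Fisher and Ruf \cite{CFR} allow $X$ to reach zero. Perkowski and Ruf \cite[Theorem 3.1]{PR}, working on a path space with a cemetery state, also cover supermartingales and study uniqueness. For true martingales, see Bichteler \cite{Bi} and Najnudel and Nikeghbali \cite{NN}.

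These results give sufficient conditions on the filtered measurable space. An exact condition must also involve $\p$. For instance, on $C(\R_+,\R)$ the conclusion of \cite[Theorem 2.12]{KKN} is false under Wiener measure. It is true, for every $X$, under the law of $\int_0^\cdot\arctan(W_s)\,ds$ with $W$ a Brownian motion, although both laws generate a Brownian filtration. As far as we know, no necessary and sufficient condition has been given before.

Our first result, Theorem \ref{general}, gives such a condition without any assumption on the space. The measure $\q$ exists on $\F_{\tau^X-}$ for all $X$ if and only if $\bigcap_nA_n\ne\varnothing$ whenever $S_n$ are increasing finite stopping times and $A_n\in\F_{S_n}$ are decreasing events with
\[
\p(A_0)>0\qquad\text{and}\qquad \p(A_{n+1}\,|\,\F_{S_n})>0\quad\text{a.s. on }A_n .
\]
The same condition characterizes the spaces on which every nonnegative supermartingale has an exit measure in the sense of \cite{Fo}.

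Our second result, Theorem \ref{main}, extends \cite[Theorem 2.12]{KKN} and provides its converse. It concerns countably generated filtrations on analytic spaces, a class that contains all standard systems, and it yields $\q$ on the whole of $\F_\infty$. It is enough that the atom axiom holds for the atoms that meet one set of full measure. This weaker axiom is also necessary as soon as the violations of the atom axiom form an analytic set, as they do on the usual path spaces. In general, the exact condition is that each analytic set of violations is removed by a null set. One would like to have a single null set in all cases, but we show that this statement can be neither proved nor refuted in ZFC.

Some of the ideas have older relatives. The atom axiom is a form of Bochner's sequential maximality \cite{Bo}; see Parthasarathy \cite[Chapter V]{Pa}. Mallory and Sion \cite{MS} and Millington and Sion \cite{MiS} study relaxations of it for one given inverse system of measures. Our conditions refer only to the null sets of $\p$ and decide the question for all local martingales at once, with explosion at random times. The proof of necessity in Section \ref{gapchain} follows the pattern of the Souslin scheme arguments used for capacitability and for iterated Fubini products of ideals; cf.\ Zapletal \cite{Za}.

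The text is arranged as follows. Section \ref{arbitrary} treats arbitrary spaces and Section \ref{standard} countably generated filtrations. Examples follow in Section \ref{examples}. In Section \ref{paths} we apply the results to the canonical spaces without cemetery state, where we also settle the existence of $\q$ for a single given $X$. The independence result is proved in the last section.

\section{Local martingales on arbitrary filtered probability spaces}\label{arbitrary}

Let $(\Omega,\F,(\F_t)_{t\ge0},\p)$ be a filtered probability space with a right-continuous filtration and $\F=\bigvee_t\F_t$. Completeness is not assumed, and $\E$ denotes expectation under $\p$. Nonnegative supermartingales are taken to be adapted and real-valued, with all paths right-continuous and almost all paths c\`adl\`ag. Such a version exists whenever the expectation is right-continuous in time; see \cite[Lemma 1.1]{Fo}.

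For a nonnegative local martingale $X$ with $\E X_0=1$ we put, as in \cite{KKN},
\[
\tau_n^X=\inf\{t\ge0: X_t>n\}\wedge n,\qquad \tau^X=\lim_n\tau^X_n .
\]
Then $\p(\tau^X=\infty)=1$. The process $X$ stopped at $\tau_n^X$ is a uniformly integrable martingale, being dominated by the integrable variable $n\vee X_{\tau_n^X}$. The $\sigma$-algebra $\F_{\tau^X-}$ is generated by $\F_0$ and the sets $A\cap\{t<\tau^X\}$ with $A\in\F_t$.

\begin{df}
A \emph{F\"ollmer measure} of $X$ is a probability measure $\q$ on $\F_{\tau^X-}$ satisfying \eqref{fol}. The space has \emph{property} (F) if every strictly positive local martingale with $X_0=1$ a.s.\ has a F\"ollmer measure.

An \emph{exit measure} of a nonnegative supermartingale $Z$ is a finite measure $\mu$ on $\Omega\times(0,\infty]$, equipped with the $\sigma$-algebra generated by the sets $A\times(t,\infty]$, $A\in\F_t$, such that $\mu(A\times(t,\infty])=\E(Z_t\ind_A)$ for all these sets.
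\end{df}

A F\"ollmer measure is unique, because $\q(\tau^X>0)=1$ and the sets in \eqref{fol} are stable under intersection. Its image under $\omega\mapsto(\omega,\tau^X(\omega))$ is an exit measure of $X$.

\begin{lem}\label{stop}
Let $\mu$ be an exit measure of $Z$, let $S$ be a finite stopping time and let $A\in\F_S$. Then $I(S,A):=\{(\omega,u):\omega\in A,\ u>S(\omega)\}$ satisfies $\mu(I(S,A))\ge\E(Z_S\ind_A)$.
\end{lem}

\begin{proof}
Let $S^k=2^{-k}(\lfloor2^kS\rfloor+1)$. Summing over the values of $S^k$ gives $\mu(I(S^k,A))=\E(Z_{S^k}\ind_A)$. The sets $I(S^k,A)$ increase to $I(S,A)$, and Fatou's lemma applies.
\end{proof}

\begin{rem}\label{rest}
For strictly positive $X$, the other assertions of \cite[Theorem 2.12]{KKN} follow from \eqref{fol}. Let $\q$ satisfy \eqref{fol} on $\F$ and put $Y_t=\ind_{\{t<\tau^X\}}/X_t$. Then $\E^\q(Y_t\ind_A)=\p(A)$ for $A\in\F_t$. Hence $\p\ll\q$ on $\F_t$, and $Y$ is a $\q$-martingale. By Lemma \ref{stop}, $\q(\tau_n^X<\tau^X)=1$ for all $n$. Since $Y_{\tau_n^X}\le1/n$ when $\tau^X<n$, we get $Y_{\tau^X-}=0$ $\q$-a.s.\ on $\{\tau^X<\infty\}$, so $Y$ does not jump to zero. If $\q$ is defined only on $\F_{\tau^X-}$, the same holds in the filtration $(\F_t\cap\F_{\tau^X-})$.
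\end{rem}

\subsection{From local martingales to measures}

The following objects take over the role of decreasing sequences of atoms.

\begin{df}
A \emph{chain} $(S_n,A_n)_{n\ge0}$ consists of finite stopping times $S_0\le S_1\le\cdots$ and events $A_0\supset A_1\supset\cdots$ with $A_n\in\F_{S_n}$. It is \emph{empty} if $\bigcap_nA_n=\varnothing$. It is \emph{viable} if $\p(A_0)>0$ and, for every $n$,
\[
\p(A_{n+1}\,|\,\F_{S_n})>0\quad\text{a.s. on }A_n .
\]
\end{df}

\begin{prop}\label{single}
For a nonnegative local martingale $X$ with $\E X_0=1$, the following are equivalent:
\begin{enumerate}
\item[(a)] $X$ has a F\"ollmer measure;
\item[(b)] $X$ has an exit measure;
\item[(c)] $\E(X_{S_n}\ind_{A_n})\to0$ for every empty chain $(S_n,A_n)$.
\end{enumerate}
\end{prop}

\begin{proof}
We have seen that (a) implies (b). For an empty chain the sets $I(S_n,A_n)$ decrease to $\varnothing$, so (b) implies (c) by Lemma \ref{stop}.

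Assume (c) and write $\tau_n=\tau_n^X$. The measures $X_{\tau_n}\cdot\p$ on $\F_{\tau_n}$ are consistent, so they define an additive set function $\q$ on the algebra $\bigcup_n\F_{\tau_n}$. Let $C_k$ be members of this algebra that decrease to $\varnothing$. Choose increasing $n_k$ with $C_k\in\F_{\tau_{n_k}}$. Then $(\tau_{n_k},C_k)$ is an empty chain, and hence $\q(C_k)\to0$. By Carath\'eodory's theorem, $\q$ extends to $\bigvee_n\F_{\tau_n}\supset\F_{\tau^X-}$. For $A\in\F_t$, optional sampling gives
\[
\q(A\cap\{t<\tau_n\})=\E\big(X_{\tau_n}\ind_{A\cap\{t<\tau_n\}}\big)=\E\big(X_t\ind_{A\cap\{t<\tau_n\}}\big).
\]
Letting $n\to\infty$ we obtain \eqref{fol}.
\end{proof}

\begin{lem}\label{trim}
Let $Z$ be a nonnegative supermartingale and $(S_n,B_n)$ a chain. The sequence $\E(Z_{S_n}\ind_{B_n})$ is nonincreasing. If its limit $c$ is positive, there is a viable chain $(S_n,A_n)$ with $A_n\subset B_n$.
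\end{lem}

\begin{proof}
The process $U_n=Z_{S_n}\ind_{B_n}$ is an $(\F_{S_n})$-supermartingale. The decreasing limits $H_n=\lim_k\E(U_k|\F_{S_n})$ therefore form a martingale with $0\le H_n\le U_n$ and $\E H_n=c$. Put
\[
A_n=B_n\cap\{H_0>0,\dots,H_n>0\}.
\]
A nonnegative martingale stays at zero once it gets there, so $A_n=\{H_n>0\}$ a.s. In particular $\p(A_0)>0$. On the $\F_{S_n}$-measurable set $\{\p(A_{n+1}|\F_{S_n})=0\}$ we have $H_{n+1}=0$ a.s., and hence $H_n=0$ a.s. This set thus meets $A_n$ in a null set.
\end{proof}

\subsection{How to obtain local martingales without a F\"ollmer measure}

Along a viable chain one can condition on $A_0,A_1,\dots$ one step at a time. If the chain is empty, the resulting densities form a local martingale.

\begin{prop}\label{bad}
Let $(S_n,A_n)$ be a viable empty chain. Then there is a local martingale $X\ge\frac12$ with $X_0=1$ and $\E(X_{S_n}\ind_{A_n})\ge\frac12\p(A_0)$ for all $n$.
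\end{prop}

\begin{proof}
Define $M_0=\ind_{A_0}$ and $M_{n+1}=M_n\ind_{A_{n+1}}/\p(A_{n+1}|\F_{S_n})$, with $0/0=0$. By viability $(M_n)$ is an $(\F_{S_n})$-martingale, and $M_n=0$ off $A_n$. Let $R_n=S_n$ on $A_n$ and $R_n=\infty$ elsewhere. These stopping times increase. Since the chain is empty, every $\omega$ satisfies $R_n(\omega)=\infty$ for large $n$. For $m\ge n$,
\[
\E(M_m|\F_{R_n})=\ind_{A_n}\E(M_m|\F_{S_n})=M_n .
\]
Let $Y^n$ be the martingale $Y^n_t=\E(M_n|\F_t)$. By the last display, $Y^m$ stopped at $R_n$ is indistinguishable from $Y^n$.

Put $R_{-1}=0$ and $Y_t=Y_t^n$ on $\{R_{n-1}\le t<R_n\}$. Then $Y$ is adapted and right-continuous, and $Y$ stopped at $R_n$ is indistinguishable from $Y^n$. So $Y$ is a nonnegative local martingale with $Y_0=\p(A_0|\F_0)\le1$ and $Y_{S_n}=M_n$ a.s. The process $X=1+\frac12(Y-Y_0)$ satisfies $X\ge\frac12(1+Y)$ a.s., whence
\[
\E(X_{S_n}\ind_{A_n})\ge\tfrac12\E M_n=\tfrac12\p(A_0).
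\]
Replacing $X$ by the indistinguishable process $X\vee\frac12$ completes the proof.
\end{proof}

Together these results give the first characterization.

\begin{thm}\label{general}
On any filtered probability space with a right-continuous filtration, the following are equivalent:
\begin{enumerate}
\item[(1)] property {\rm(F)} holds;
\item[(2)] every nonnegative local martingale with $\E X_0=1$ has a F\"ollmer measure;
\item[(3)] every nonnegative supermartingale has an exit measure;
\item[(4)] no viable chain is empty.
\end{enumerate}
\end{thm}

\begin{proof}
By Propositions \ref{bad} and \ref{single}, each of (1) and (3) implies (4). By Lemma \ref{trim} and Proposition \ref{single}, (4) implies (2). Clearly (2) implies (1).

It remains to deduce (3) from (2). In the usual augmentation of the filtration, let $Z=M-V$ be the Doob--Meyer decomposition of a nonnegative supermartingale. Here $M$ is a local martingale and $V$ is increasing with $V_0=0$. As $M\ge V\geq 0$, the process $M$ is a supermartingale and $M_t\ge\E(V_\infty|\F_t)$. Thus $L_t=M_t-\E(V_\infty|\F_t)$ is a nonnegative local martingale. It has an $(\F_t)$-adapted version, which is an $(\F_t)$-local martingale because it is reduced by the times $\tau_n^L$. By (2) and scaling, $L$ has an exit measure $\mu_L$. Since $Z_t=L_t+\E(V_\infty-V_t|\F_t)$, the measure $\mu_L+\p(d\omega)\,dV_u(\omega)$ is an exit measure of $Z$.
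\end{proof}

\section{Standard systems up to null sets}\label{standard}

We now translate condition (4) into a statement about atoms. In this section we work under the following assumption.
\begin{itemize}
\item[(R)] \emph{We have $\F_t=\bigcap_{s>t}\tF_s$, where $(\tF_t)_{t\ge0}$ is a filtration of countably generated $\sigma$-algebras. Moreover, $\F$ is generated by a map $\xi:\Omega\to[0,1]$ whose range is analytic.}
\end{itemize}
Every standard system satisfies (R), since then $\F$ is standard Borel by \cite[Theorem V.4.1]{Pa}. We use three classical consequences of (R), in which $\G\subset\F$ is any countably generated $\sigma$-algebra.
\begin{itemize}
\item[(R1)] Every real random variable has analytic range.
\item[(R2)] There is a regular conditional probability $\p_\G(\omega,\cdot)$ given $\G$, and for a.e.\ $\omega$ it is carried by the $\G$-atom of $\omega$ (Blackwell \cite{Bl}).
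\item[(R3)] Every probability measure on $\G$ extends to $\F$ (cf.\ Er\v sov \cite{Er}).
\end{itemize}
For (R3), write $\G=\sigma(g\circ\xi)$ with $g$ Borel, and transport the law of $g\circ\xi$ by a universally measurable right inverse of $g|_{\xi(\Omega)}$; see \cite[Theorem 18.1]{Ke}.

\begin{df}
\emph{Condition} (AS) holds if there is $\Omega_0\in\F$ with $\p(\Omega_0)=1$ such that $\bigcap_iA_i\neq\varnothing$ whenever $t_1<t_2<\cdots$, $A_1\supset A_2\supset\cdots$, and each $A_i$ is an atom of $\tF_{t_i}$ that meets $\Omega_0$.
\end{df}

For $\Omega_0=\Omega$ this is the atom axiom. To speak of analytic sets of violations of the axiom, we fix for each $q\in\Q_+$ a map $\xi_q:\Omega\to[0,1]$ that generates $\tF_q$. The atoms of $\tF_q$ are the nonempty level sets of $\xi_q$. In this section $q,q',r$ denote nonnegative rationals. For a point $h=(\zeta,x)$ of the Polish space $(0,\infty]\times[0,1]^{\Q_+}$ we write $\zeta(h)=\zeta$ and $a_q(h)=\{\xi_q=x_q\}$.

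\begin{df}
The point $h$ is a \emph{history} if the sets $a_q(h)$, $q<\zeta(h)$, are nonempty and decrease in $q$. It is a \emph{gap} if, in addition, their intersection is empty. A set $\Gamma$ of histories is \emph{negligible} if there is a $\p$-null set $N\in\F$ such that every $h\in\Gamma$ satisfies $a_q(h)\subset N$ for some $q<\zeta(h)$.
\end{df}

Countable unions of negligible sets are negligible. For $r<q$ write $\xi_r=g_{r,q}\circ\xi_q$ with $g_{r,q}$ Borel. Then $h$ is a history if and only if $x_q\in\xi_q(\Omega)$ for all $q<\zeta$ and $x_r=g_{r,q}(x_q)$ for all $r<q<\zeta$. By (R1), the set of histories is analytic.

\begin{lem}\label{ASlem}
Condition {\rm(AS)} holds if and only if the set of all gaps is negligible.
\end{lem}

\begin{proof}
A decreasing sequence of atoms $A_i$ of $\tF_{t_i}$, with $t_i$ strictly increasing, determines a history $h$ with $\zeta(h)=\sup_it_i$: let $a_q(h)$ be the atom of $\tF_q$ that contains $A_i$ when $t_i\ge q$. Every history arises in this way, up to the irrelevant coordinates $x_q$, $q\geq\zeta$. Each $a_q(h)$ contains some $A_i$, and each $A_i$ contains some $a_q(h)$. So both families have the same intersection, and the claim follows with $\Omega_0=\Omega\setminus N$.
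\end{proof}

\subsection{From chains to gaps}

\begin{prop}\label{chaingap}
Let $(S_n,A_n)$ be a viable empty chain. Then there is an analytic set $\Gamma$ of gaps with the following property. For every null set $N\in\F$ there are $h\in\Gamma$ and points $\omega_n\in A_n\setminus N$ such that $t_n:=S_n(\omega_n)$ increases to $\zeta(h)$ and
\[
\omega_n\in a_q(h)\qquad\text{for all }q<t_n .
\]
In particular, $\Gamma$ is not negligible.
\end{prop}

\begin{proof}
Let $\Gamma$ be the set of histories $h$ such that for every $n$ there is $q<\zeta(h)$ with $a_q(h)\subset A_n\cap\{S_n<q\}$. The set on the right belongs to $\tF_q$, so this inclusion is a Borel condition on $x_q$, and $\Gamma$ is analytic. Every $h\in\Gamma$ is a gap, because $\bigcap_{q<\zeta(h)}a_q(h)\subset\bigcap_nA_n$.

Let $\G_n$ be generated by
\[
S_k,\qquad A_m\cap\{S_m=S_k\},\qquad C\cap\{q<S_k\},
\]
where $k\le n$, $m\ge k$, $q\in\Q_+$ and $C\in\tF_q$. These $\sigma$-algebras are increasing and countably generated, and $A_n\in\G_n\subset\F_{S_n}$. Let $\p_n=\p_{\G_n}$ be as in (R2). By viability and the tower property, $\p_n(\cdot,A_{n+1})>0$ a.s.\ on $A_n$. Hence there is a set $W_0\subset\Omega\setminus N$ of full measure such that, for all $\omega\in W_0$ and all $n$, the measure $\p_n(\omega,\cdot)$ is carried by the $\G_n$-atom of $\omega$, and charges $A_{n+1}$ if $\omega\in A_n$. Put
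\[
W_{j+1}=W_j\cap\bigcap_n\{\p_n(\cdot,W_j)=1\},\qquad W=\bigcap_jW_j .
\]
Then $\p(W)=1$, and $\p_n(\omega,W)=1$ for all $\omega\in W$ and all $n$. We can therefore choose $\omega_0\in A_0\cap W$ and, recursively, $\omega_{n+1}\in A_{n+1}\cap W$ in the $\G_n$-atom of $\omega_n$.

For $m\ge n$, the points $\omega_m$ and $\omega_n$ lie in the same $\G_n$-atom. Thus $t_n=S_n(\omega_m)\le t_m$. Suppose that $t_m=t_k$ for all $m\ge k$. Then $\omega_m$ belongs to $A_m\cap\{S_m=S_k\}\in\G_k$, and so does $\omega_k$. This gives $\omega_k\in\bigcap_mA_m$, which is impossible. Hence $t_n<\zeta:=\sup_mt_m$ for all $n$.

For $q<\zeta$, the value $x_q:=\xi_q(\omega_n)$ is the same for all $n$ with $t_n>q$. Put $x_q=0$ for $q\ge\zeta$ and $h=(\zeta,x)$. Any two of the atoms $a_q(h)$, $q<\zeta$, contain $\omega_n$ for large $n$. They are therefore nested, and $h$ is a history. Given $n$, choose $q\in(t_n,\zeta)$ and $m\geq n$ with $t_m>q$. Then $\omega_m$ lies in the atom $a_q(h)$ and in the $\tF_q$-measurable set $A_n\cap\{S_n<q\}$, so the atom is contained in that set. This proves $h\in\Gamma$.
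\end{proof}

\subsection{From gaps to chains}\label{gapchain}

The opposite direction is harder. Each single gap may be negligible, and then no atom can be used as an event of the chain. We assemble the chain from minimal measurable covers of the pieces of a Souslin scheme.

\begin{prop}\label{dich}
If some analytic set $\Gamma$ of gaps is not negligible, then there is a viable empty chain.
\end{prop}

\begin{proof}
Write $\Gamma=f(\N^\N)$ with $f$ continuous. For a finite sequence $s$ of integers, of length $|s|$, put
\[
\Gamma_s=\{f(z): z\text{ extends }s\},\qquad \Gamma_{s,q}=\{h\in\Gamma_s:\zeta(h)>q\}.
\]
Let $F_{s,r}$ be the closure of $\{x_r:(\zeta,x)\in\Gamma_s\}$.

Let $B\in\F_q$ and let $h$ be a history with $\zeta(h)>q$. For $r\in(q,\zeta(h))$ we have $B\in\tF_r$, and the atoms $a_r(h)$ are nested. So either all of them are contained in $B$, or all of them are disjoint from $B$. In the first case we say that $h$ \emph{lies in} $B$. This relation respects complements and countable intersections. The histories that lie in a given null set of $\F_q$ form a negligible set.

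\emph{Step 1: minimal covers.} Call $K\in\F_q$ a \emph{cover} of $(s,q)$ if the histories in $\Gamma_{s,q}$ that do not lie in $K$ form a negligible set. Countable intersections of covers are covers, so there is a cover $K_{s,q}$ of minimal probability. The set $\bigcap_{r\le q}\{\xi_r\in F_{s,r}\}$ is a cover, so we may assume that
\begin{equation}\label{closed}
K_{s,q}\subset\{\xi_r\in F_{s,r}\}\qquad\text{for all }r\le q .
\end{equation}
For the empty sequence we have $\Gamma_{\varnothing,0}=\Gamma$. As $\Gamma$ is not negligible, $\p(K_{\varnothing,0})>0$.

\emph{Step 2: successors.} Let $\phi(t)=t/(1+t)$ and $\phi(\infty)=1$. Call $(s',q')$ a \emph{successor} of $(s,q)$ if $s'$ properly extends $s$, $q'>q$, and
\begin{equation}\label{succ}
\phi(\zeta(h))<\phi(q')+2^{-|s|}\qquad\text{for all }h\in\Gamma_{s'} .
\end{equation}
Every $h\in\Gamma_{s,q}$ belongs to $\Gamma_{s',q'}$ for some successor $(s',q')$. Indeed, write $h=f(z)$ with $z$ extending $s$, and choose $q'\in(q,\zeta(h))$ such that the inequality in \eqref{succ} holds for this $h$. By continuity of $f$, every sufficiently long initial segment of $z$ can serve as $s'$.

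Fix versions of the countably many conditional probabilities $\p(K_{s',q'}|\F_q)$. We claim that
\[
D_{s,q}:=K_{s,q}\cap\bigcap_{(s',q')\text{ successor of }(s,q)}\big\{\p(K_{s',q'}|\F_q)=0\big\}\in\F_q
\]
is a null set. For each successor, $D_{s,q}\cap K_{s',q'}$ is a null set in $\F_{q'}$. Let $h\in\Gamma_{s,q}$ lie in $D_{s,q}$, and take a successor with $h\in\Gamma_{s',q'}$. Either $h$ does not lie in $K_{s',q'}$, or $h$ lies in the null set $D_{s,q}\cap K_{s',q'}$. Each alternative describes a negligible subset of $\Gamma_{s',q'}$, and there are only countably many successors. Hence $K_{s,q}\setminus D_{s,q}$ is again a cover of $(s,q)$. The claim follows from minimality.

\emph{Step 3: the chain.} We construct rational-valued stopping times $S_n$, $\F_{S_n}$-measurable random sequences $s_n$ and events $A_n\in\F_{S_n}$ such that
\[
\omega\in K_{s_n(\omega),S_n(\omega)}\qquad\text{for all }\omega\in A_n .
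\]
Start with $S_0=0$, $s_0=\varnothing$ and $A_0=K_{\varnothing,0}$, and fix an enumeration of all pairs. Given stage $n$, let $A_n'$ be the set of $\omega\in A_n$ with $\omega\notin D_{s_n(\omega),S_n(\omega)}$. Then $A_n'\in\F_{S_n}$, and $A_n'=A_n$ a.s.\ by Step 2. On $A_n'\cap\{(s_n,S_n)=(s,q)\}$, let $(s_{n+1},S_{n+1})$ be the first successor $(s',q')$ of $(s,q)$ with $\p(K_{s',q'}|\F_q)>0$. Off $A_n'$, put $(s_{n+1},S_{n+1})=(s_n,S_n)$. The new pair is $\F_{S_n}$-measurable and $S_{n+1}\ge S_n$, so $S_{n+1}$ is a stopping time. Define
\[
A_{n+1}=\{\omega\in A_n':\omega\in K_{s_{n+1}(\omega),S_{n+1}(\omega)}\}\in\F_{S_{n+1}} .
\]
On the part of $A'_n$ where the step leads from $(s,q)$ to $(s',q')$, we have a.s.
\[
\p(A_{n+1}|\F_{S_n})=\p(K_{s',q'}|\F_q)>0 .
\]
So the chain is viable.

\emph{Step 4: the chain is empty.} Suppose that $\omega\in\bigcap_nA_n$. The sequences $s_n(\omega)$ have length at least $n$ and are initial segments of one $z\in\N^\N$. Let $h=f(z)=(\zeta,x)$. By \eqref{succ}, $\lim_nS_n(\omega)\ge\zeta$. Fix $r<\zeta$. For large $n$ we have $r\le S_n(\omega)$, and hence $\xi_r(\omega)\in F_{s_n(\omega),r}$ by \eqref{closed}. These closed sets shrink to $\{x_r\}$ because $f$ is continuous. Thus $\omega\in a_r(h)$ for every $r<\zeta$. This is impossible, since $h$ is a gap.
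\end{proof}

We can now state the main theorem.

\begin{thm}\label{main}
Under {\rm(R)}, the following are equivalent:
\begin{enumerate}
\item[(1)] property {\rm(F)} holds;
\item[(2)] for every nonnegative local martingale $X$ with $\E X_0=1$ there is a probability measure $\q$ on $\F$ that satisfies \eqref{fol};
\item[(3)] every analytic set of gaps is negligible.
\end{enumerate}
Condition {\rm(AS)} implies these statements. It is equivalent to them if the set of all gaps is analytic.
\end{thm}

\begin{proof}
By Propositions \ref{chaingap} and \ref{dich}, (3) holds if and only if no viable chain is empty. By Theorem \ref{general} it is therefore equivalent to (1). Clearly (2) implies (1).

Assume (1). By Theorem \ref{general}, $X$ has a F\"ollmer measure. The sets $C\cap\{q<\tau^X\}$ with $q\in\Q_+$ and $C\in\tF_q$ generate a countably generated $\sigma$-algebra $\G\subset\F_{\tau^X-}$. For $A\in\F_t$, it contains
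\[
A\cap\{t<\tau^X\}=\bigcup_{q>t}A\cap\{q<\tau^X\}.
\]
Restrict the F\"ollmer measure to $\G$ and extend it to $\F$ by (R3). The extension satisfies \eqref{fol}, which proves (2). The last two assertions follow from Lemma \ref{ASlem}.
\end{proof}

In view of Remark \ref{rest}, Theorem 2.12 of \cite{KKN} is the case of a standard system, where there are no gaps at all. If the conclusion is required for every $\p$, the atom axiom cannot be weakened.

\begin{cor}
Under {\rm(R)}, property {\rm(F)} holds for every probability measure $\p$ on $\F$ if and only if $(\tF_t)$ satisfies the atom axiom.
\end{cor}

\begin{proof}
The atom axiom implies (AS) for every $\p$. If it fails, let $h$ be a gap and pick $\omega_q\in a_q(h)$ for each $q<\zeta(h)$. Let $\p$ be a convex combination of the Dirac measures at these points, with positive weights. No null set contains any $\omega_q$, so $\{h\}$ is not negligible.
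\end{proof}

\section{Examples}\label{examples}

The path spaces in this section carry the filtration $(\tF_t)$ generated by the coordinate process, and they satisfy (R).

\begin{ex}[L\'evy processes]
Let $\p$ be Wiener measure on $C(\R_+,\R)$, or the law on $D(\R_+,\R^d)$ of any L\'evy process that is not deterministic. Put
\[
S_n=1-2^{-n},\qquad A_n=\{|\omega(S_k)-\omega(S_{k-1})|>1\text{ for }1\le k\le n\}.
\]
The increments are independent of the past and have unbounded support \cite[Section 24]{Sa}, so the chain is viable. It is empty because every path has a left limit at time $1$. Hence (F) fails.
\end{ex}

\begin{ex}[Bounded speed]
On $C(\R_+,\R)$, let $\p$ be the law of $\int_0^\cdot\arctan(W_s)\,ds$, where $W$ is a Brownian motion. Let $\Omega_0$ be the set of paths with Lipschitz constant at most $\pi/2$. A decreasing sequence of atoms that meet $\Omega_0$ determines a Lipschitz function on $[0,\sup_it_i)$, and this function extends to a continuous path. So (AS) holds and Theorem \ref{main} applies, although $(\tF_t)$ is not a standard system. Since $W$ can be read off the path, this space carries all strict local martingales of a Brownian filtration.
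\end{ex}

\begin{ex}[Uncountably many factors]
Let $(\Omega^i,(\tF^i_t))_{i\in I}$ be an arbitrary family of standard systems. Equip the product with the product filtration $(\tF_t)$ and with any probability measure. In general (R) fails, but (F) holds. Indeed, consider a viable chain. The countably many sets $\{S_n<q\}$ and $A_n\cap\{S_n<q\}$ belong to $\tF_q$ and involve only a countable set $J$ of coordinates. The chain therefore comes from a chain on the product over $J$, which is viable by the tower property. That product satisfies (R) and the atom axiom, so the chain is not empty by Proposition \ref{chaingap}.
\end{ex}

\begin{ex}[Random times are needed]
Condition (4) of Theorem \ref{general} cannot be restricted to deterministic times. Let $U$ and $K$ be the coordinates of $(1,2)\times\{1,2,\dots\}$. Let them be independent, with $U$ uniform and $\p(K=k)=2^{-k}$. Let $\tF_t$ be generated by $U$ and the events $\{K=k,\ U-1/k\le t\}$, $k\geq1$. Then $S_n=U-1/(n+1)$ and $A_n=\{K>n+1\}$ form a viable empty chain, so (F) fails.

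On the other hand, $U$ is constant on the atoms of a history $h$. If this constant differs from $\zeta(h)$, the atoms are eventually constant, and $h$ is not a gap. For a viable empty chain with deterministic times, Proposition \ref{chaingap} with $N=\{U=\sup_nS_n\}$ would produce a gap of exactly this kind. So no such chain exists.
\end{ex}

\section{Application to canonical path spaces}\label{paths}

Let $(E,d)$ be a complete separable metric space. Let $\Omega$ be $C(\R_+,E)$ or $D(\R_+,E)$, with the canonical filtration $(\tF_t)$, its right-continuous augmentation $(\F_t)$ and an arbitrary probability measure $\p$. No cemetery state is added. A history $(\zeta,x)$ corresponds to a continuous, respectively c\`adl\`ag, function $w:[0,\zeta)\to E$. It is a gap if and only if $\zeta<\infty$ and $w$ has no limit at $\zeta$.

\begin{cor}
Property {\rm(F)} holds if and only if there is a set $\Omega_0$ of full measure with the following property. If $0<\zeta<\infty$ and $w:[0,\zeta)\to E$ agrees on each interval $[0,t]$, $t<\zeta$, with some element of $\Omega_0$, then $w$ has a limit at $\zeta$.
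\end{cor}

\begin{proof}
For rational $q<\zeta$, the value $w(q)$ is a Borel function of $x_q$. A history is a gap exactly when $\zeta<\infty$ and $w(q)$ fails to be Cauchy as $q\uparrow\zeta$, which is a Borel condition. So the set of all gaps is analytic, and (F) is equivalent to (AS) by Theorem \ref{main}. The stated property is (AS).
\end{proof}

When (F) fails, as on Wiener space, one would still like to know whether a given price process admits the change of measure. For $\eps>0$ and $k\ge1$ define
\[
\sigma_k^\eps(\omega)=\inf\big\{t:\text{ there are }0\le u_0<\dots<u_k<t\text{ with }d(\omega(u_{i-1}),\omega(u_i))>\eps\text{ for all }i\big\}.
\]
By right-continuity the $u_i$ may be taken rational, so these are stopping times. For every c\`adl\`ag path, $\sigma_k^\eps\uparrow\infty$ as $k\to\infty$. The next theorem complements the classical extension theorem of Stroock and Varadhan \cite[Theorem 1.3.5]{SV}, which covers the case without explosion.

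\begin{thm}
Let $X$ be a nonnegative local martingale with $\E X_0=1$. There is a probability measure $\q$ on $\F$ satisfying \eqref{fol} if and only if
\begin{equation}\label{osc}
\lim_{k\to\infty}\E\big(X_{\sigma_k^\eps}\ind_{\{\sigma_k^\eps\le T\}}\big)=0\qquad\text{for all }\eps,T>0 .
\end{equation}
\end{thm}

\begin{proof}
The chain $(\sigma_k^\eps\wedge T,\{\sigma_k^\eps\le T\})_k$ is empty, so \eqref{osc} is necessary by Proposition \ref{single}.

Assume \eqref{osc}. A F\"ollmer measure yields a measure on $\F$ as in the proof of Theorem \ref{main}, so it suffices to check condition (c) of Proposition \ref{single}. Suppose that an empty chain $(S_n,B_n)$ satisfies $\E(X_{S_n}\ind_{B_n})\ge c>0$ for all $n$. For $j\ge1$ choose $k_j$ such that $\rho_j=\sigma_{k_j}^{1/j}$ satisfies $\E(X_{\rho_j}\ind_{\{\rho_j\le j\}})\le c\,2^{-j-1}$. Put
\[
B_n'=B_n\setminus\bigcup_{j\ge1}\{\rho_j\le j\wedge S_n\}.
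\]
Then $(S_n,B_n')$ is an empty chain. By optional sampling,
\[
\E\big(X_{S_n}\ind_{\{\rho_j\le j\wedge S_n\}}\big)\le\E\big(X_{\rho_j}\ind_{\{\rho_j\le j\}}\big),
\]
and therefore $\E(X_{S_n}\ind_{B_n'})\ge c/2$.

Lemma \ref{trim} and Proposition \ref{chaingap} now give a gap $w:[0,\zeta)\to E$ and paths $\omega_n\in B_n'$ such that $t_n=S_n(\omega_n)\uparrow\zeta<\infty$ and $\omega_n=w$ on $[0,t_n)$. As $w$ has no limit at $\zeta$, there are an integer $j\ge\zeta$ and an infinite sequence $u_0<u_1<\dots<\zeta$ with $d(w(u_{i-1}),w(u_i))>1/j$ for all $i$. Choose $n$ with $t_n>u_{k_j}$. Then $\rho_j(\omega_n)<t_n\le j$, which contradicts $\omega_n\in B_n'$.
\end{proof}

\section{Filtrations whose gaps do not form an analytic set}

The simplest conceivable form of Theorem \ref{main} would say that, under (R), property (F) is always equivalent to (AS). We show that this is independent of ZFC, provided that ZFC is consistent. Recall that a set is $\mathbf\Sigma^1_2$ if it is the projection of a coanalytic set. Martin's axiom together with $2^{\aleph_0}>\aleph_1$ implies the hypothesis of part (1) below, and the axiom of constructibility implies the hypothesis of part (2); see \cite[Chapters 25 and 26]{Je}.

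\begin{thm}
\begin{enumerate}
\item[(1)] Suppose that every union of $\aleph_1$ Lebesgue null sets is null. Then {\rm(F)} and {\rm(AS)} are equivalent on every space satisfying {\rm(R)}.
\item[(2)] Suppose that some $\mathbf\Sigma^1_2$ subset of $[0,1]$ is not Lebesgue measurable. Then there is a space on which $\F$ and all $\tF_t$ are standard Borel, {\rm(F)} holds and {\rm(AS)} fails.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Write $\xi_q=g_q\circ\xi$ with $g_q$ Borel. A history $(\zeta,x)$ fails to be a gap if and only if some $y\in\xi(\Omega)$ satisfies $g_q(y)=x_q$ for all $q<\zeta$. So the set of gaps is a difference of two analytic sets, and in particular it is $\mathbf\Sigma^1_2$. By Sierpi\'nski's theorem \cite[Theorem 38.8]{Ke} it is a union of $\aleph_1$ Borel sets. Under (F) each of them is negligible, with a null set of the form $\{\xi\in B_\alpha\}$, $B_\alpha$ Borel.

The atomless part of the law of $\xi$ is Borel isomorphic to a multiple of Lebesgue measure, and no $B_\alpha$ contains a point of positive mass. By hypothesis, $\bigcup_\alpha B_\alpha$ is therefore contained in a Borel set that is null for the law of $\xi$. Hence the set of all gaps is negligible, and (AS) holds. The converse is part of Theorem \ref{main}.

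(2) From a nonmeasurable $\mathbf\Sigma^1_2$ set remove a Borel subset of maximal measure. This leaves a $\mathbf\Sigma^1_2$ set $B\subset[0,1]$ of inner measure zero and positive outer measure. Let $\mathcal C=\{0,1\}^{\{1,2,\dots\}}$, and let $D\subset\mathcal C$ be the countable set of sequences that are eventually zero. Since $\mathcal C\setminus D$ is homeomorphic to $\N^\N$, the set $B$ is the projection of a coanalytic set $G\subset[0,1]\times(\mathcal C\setminus D)$. The complement $G^c$ in $[0,1]\times\mathcal C$ is analytic and contains $[0,1]\times D$.

Let $\Omega$ be the disjoint union of $[0,1]\times D$ and $\N^\N$, with its Borel $\sigma$-algebra $\F$. Define $(U,b):\Omega\to G^c$ as the identity on the first part and as a continuous surjection on the second. Let $\p$ be carried by the first part, where it is the product of Lebesgue measure and a probability measure charging every point of $D$. Put
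\[
\tF_t=\sigma(U,\ b_k:1-1/k\le t)\quad\text{for }t<1,\qquad \tF_t=\F\quad\text{for }t\ge1 .
\]
All these $\sigma$-algebras are standard Borel, since $(U,b_1,\dots,b_k)$ maps onto $[0,1]\times\{0,1\}^k$.

If $\zeta\ne1$, the filtration is constant just before $\zeta$, so every gap has $\zeta=1$. Histories with $\zeta=1$ correspond to points $(u,\beta)\in[0,1]\times\mathcal C$, and gaps correspond to points of $G$. The coordinate $u$ is a Borel function of $x_0$. The values of $u$ on an analytic set of gaps thus form an analytic subset of $B$. This subset is measurable, so it is contained in a Borel null set $B_0$. The null set $\{U\in B_0\}$ shows that the given set of gaps is negligible. By Theorem \ref{main}, (F) holds.

Finally, let $N\in\F$ be any null set. The set of $u$ such that $(u,\delta)\in N$ for some $\delta\in D$ is Lebesgue null. As $B$ has positive outer measure, there is $(u,\beta)\in G$ with $u$ outside this set. Every atom of the corresponding gap contains a point $(u,\delta)$ with $\delta\in D$, so none of these atoms is contained in $N$. Hence (AS) fails.
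\end{proof}

\end{document}
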